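\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bH}{\mathbf{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{An exact bifurcation index and a global stability criterion\\ in Floquet theory for Hamiltonian PDEs}
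\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the essential spectrum of periodic traveling waves of Hamiltonian PDEs through the Floquet discriminant on the imaginary axis. Bronski, Hur and Marangell found a necessary condition for the spectrum to bifurcate from the axis, and proved it sufficient for third-order equations at nondegenerate points. We give a necessary and sufficient condition in every order, without nondegeneracy assumptions, by counting the bifurcating arcs exactly. We also give a single scalar condition equivalent to spectral stability, which detects unstable spectrum even when it is detached from the axis. Lastly, we show that the number of bifurcation points grows at most linearly with the period for the generalized KdV, nonlinear Schr\"odinger, Boussinesq and Kawahara equations, and that this rate is optimal in the class of KdV type problems.
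\end{abstract}

\tableofcontents

\section{Introduction}

Linearizing a Hamiltonian PDE in one space dimension about a periodic traveling wave leads to a spectral problem
\begin{equation}\label{eqn:JL}
\lambda v=\cJ\cL v,\qquad \lambda\in\C,
\end{equation}
with $\cJ$ skew-adjoint and $\cL$ self-adjoint. The wave is spectrally stable when the $L^2(\R)$ essential spectrum lies on the imaginary axis. Bronski, Hur and Marangell \cite{BHM} proposed to locate instabilities by evaluating the monodromy matrix on that axis only. Our purpose is to turn their approach into necessary and sufficient conditions, both local and global, for equations of every order.

We write the spectral problem as
\begin{equation}\label{eqn:A}
\mathbf v_x=\bA(x,\lambda)\mathbf v,
\end{equation}
where $\bA$ is a continuous $n\times n$ matrix, $T$-periodic in $x$ and entire in $\lambda$. Let $\bM(\lambda)$ be the monodromy matrix, and let
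\[
p(\mu,\lambda)=\det(\bM(\lambda)-\mu\mathbf I_n).
\]
The roots $\mu_1(\lambda),\dots,\mu_n(\lambda)$ of $p$, repeated by multiplicity, are the {\em multipliers}. By the {\em Floquet discriminant} we mean the list of coefficients of $p(\cdot,\lambda)$ for $\lambda\in i\R$. The spectrum $\Sigma$ is the set of $\lambda$ for which some multiplier is unimodular. We assume throughout:
\begin{itemize}
\item[(H1)] The multipliers at $-\overline\lambda$ are $1/\overline{\mu_1(\lambda)},\dots,1/\overline{\mu_n(\lambda)}$.
\item[(H2)] $\Sigma\neq\C$.
\end{itemize}
The second assumption merely excludes a trivial case. The first follows from the {\em generalized Hamiltonian symmetry} of \cite{BHM}, which requires that $\bA$ be real for real $\lambda$ and that
\begin{equation}\label{eqn:B}
\bA^\top(x,\lambda)\mathbf B(\lambda)=-\mathbf B(\lambda)\bA(x,-\lambda)
\end{equation}
for a matrix $\mathbf B(\lambda)$ which is invertible for all but finitely many $\lambda$. Indeed, $\bM(\overline\lambda)=\overline{\bM(\lambda)}$, and $\bM(-\lambda)$ is similar to $\bM(\lambda)^{-\top}$ by \cite[Lemma~1]{BHM}; the exceptional $\lambda$ follow by continuity. We do not assume $\tr\bA=0$ unless stated.

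The discriminant of $p$ and, up to sign, the resultant of $p$ and $p_\lambda$ are the entire functions
\[
\Delta(\lambda)=\prod_{j<k}(\mu_j-\mu_k)^2\quad\text{and}\quad \Phi(\lambda)=\prod_jp_\lambda(\mu_j,\lambda).
\]
The latter is the bifurcation index of \cite{BHM}. Where $\Delta\neq0$ the multipliers are holomorphic and $p_\lambda(\mu_j,\lambda)=-\mu_j'\,p_\mu(\mu_j,\lambda)$, so that
\begin{equation}\label{eqn:PhiDelta}
\Phi=\pm\Delta\,\mu_1'\mu_2'\cdots\mu_n'.
\end{equation}

\subsection{Multiplicities on the imaginary axis}

A point of the spectrum carries two multiplicities, one in each variable of $p$:
\[
N(\lambda_0)=\sum_{|\mu_0|=1}\ord_{\mu_0}p(\cdot,\lambda_0)
\quad\text{and}\quad
m(\lambda_0)=\sum_{|\mu_0|=1}\ord_{\lambda_0}p(\mu_0,\cdot).
\]
Here ``$\ord$'' is the order of vanishing, and $m$ is finite by (H2). Thus $N$ counts the unimodular multipliers, while $m$ counts $\lambda_0$ as a Bloch eigenvalue over all Floquet exponents.

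In \cite{BHM}, $N$ is determined on the axis for $n=3$, and generically for $n=4,5$. Hermite's classical method of quadratic forms (see \cite{KN}) gives both $N$ and $m$ in all cases, without finding roots. For polynomials $q_1,\dots,q_r$ in $\mu$, put $w(\mu)=\sum_iq_i(\mu)\overline{q_i(1/\overline\mu)}$ and
\[
\bH(q_1,\dots,q_r)=\big(\tr(w(\bM)\bM^{j-k})\big)_{j,k=0}^{n-1}.
\]
On the axis $\tr\bM^{-k}=\overline{\tr\bM^k}$. By Newton's identities, the entries are therefore polynomials in the Floquet discriminant, the coefficients of the $q_i$, and their conjugates.

\begin{lemma}[Hermite's count]\label{lem:H}
For $\lambda\in i\R$, the matrix $\bH(q_1,\dots,q_r)$ is Hermitian. Its signature $S(q_1,\dots,q_r)$ is the number of distinct unimodular multipliers at which some $q_i$ is nonzero. Consequently, with $S=0$ for the empty list,
\begin{equation}\label{eqn:Nm}
N=\sum_{r\geq0}\big(S(1)-S(\partial_\mu p,\dots,\partial_\mu^rp)\big),\qquad
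m=\sum_{r\geq0}\big(S(1)-S(\partial_\lambda p,\dots,\partial_\lambda^rp)\big).
\end{equation}
\end{lemma}

\begin{proof}
On the coefficients of a polynomial $a$ of degree less than $n$, the matrix defines the form $\sum_lw(\mu_l)a(\mu_l)\overline{a(1/\overline{\mu_l})}$. The values of $a$ at distinct multipliers are independent linear coordinates. A unimodular multiplier $\mu$ contributes a positive multiple of $\sum_i|q_i(\mu)|^2|a(\mu)|^2$. By (H1), the others come in pairs $\mu,1/\overline\mu$ of equal multiplicity. Each pair contributes a multiple of $\Re\big(w(\mu)a(\mu)\overline{a(1/\overline\mu)}\big)$, which has signature zero. This proves the first two claims. The $r$-th term of either sum in \eqref{eqn:Nm} counts the distinct unimodular multipliers at which the relevant order exceeds $r$.
\end{proof}

In particular $N=S(1)$ where $\Delta\neq0$. Factoring $\bH(1)$ into two Vandermonde matrices gives
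\begin{equation}\label{eqn:detH}
\det\bH(1)=(-1)^{n(n-1)/2}(\det\bM)^{1-n}\Delta.
\end{equation}

\subsection{Spectrum off the imaginary axis}

We call $\lambda_0\in i\R$ a {\em bifurcation point} if it lies in the closure of $\Sigma\setminus i\R$. This includes $\lambda_0=0$, that is, modulational instability, and it includes arcs tangent to the axis.

For the Klein--Gordon equation, where $n=2$, Marangell and Miller \cite{MM} characterized the nonzero bifurcation points by means of a Hill discriminant. For general $n$, it is shown in \cite[Theorem~5]{BHM} that transversal bifurcation forces $\Phi=0$. The converse is proved in \cite[Theorem~4]{BHM} for $n=3$ under two nondegeneracy conditions, and numerical examples there show that it fails for $n=4$. Theorem~\ref{thm:local} below gives an exact criterion for all $n$. It develops the observation in \cite{MM} that no bifurcation occurs when the imaginary spectrum already accounts for the whole multiplicity. Corollary~\ref{cor:3} removes both conditions for $n=3$.

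A local test cannot see components of $\Sigma$ that stay away from the axis, and it is suggested in \cite[Section~1.2]{BHM} that finding all of the unstable spectrum in every order may be out of reach. Theorem~\ref{thm:global} decides whether there is any, and gives the average number of unstable eigenvalues. It combines two classical ideas: that the Riesz measure of the Lyapunov exponent is the density of states (the Thouless formula; see \cite{CS}), and Carleman's formula for a half-disk \cite{Levin}. Bode's sensitivity integral in control theory rests on a similar principle.

The number of transversal bifurcation points is shown to be finite for scalar equations of odd order in \cite[Theorem~6]{BHM}. The question is left open there for the BBM, nonlinear Schr\"odinger and Boussinesq equations. Bounds on the location of the unstable spectrum are known for KdV and Schr\"odinger operators \cite{GS}, for the generalized KdV, BBM and Kawahara equations \cite{BHS}, and for indefinite Sturm--Liouville operators \cite{Philipp}. In Theorem~\ref{thm:count} we obtain such a bound for all five equations of \cite{BHM} by a standard energy argument. The new part of that theorem is a count of the bifurcation points which is linear in the period. Proposition~\ref{prop:sharp} shows that this rate cannot be lowered.

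\subsection{Main results}

We begin with the local problem. Put $N_\pm(\lambda_0)=\lim_{s\downarrow0}N(\lambda_0\pm is)$ and define the index
\begin{equation}\label{def:b}
b(\lambda_0)=m(\lambda_0)-\tfrac12\big(N_+(\lambda_0)+N_-(\lambda_0)\big),\qquad\lambda_0\in i\R.
\end{equation}
By Lemma~\ref{lem:H}, it is computed from the Floquet discriminant and its derivatives along the axis.

\begin{theorem}[Bifurcation for equations of every order]\label{thm:local}
Assume {\rm(H1)} and {\rm(H2)}, and let $\lambda_0\in i\R$. The limits $N_\pm(\lambda_0)$ exist. Near $\lambda_0$, the set $\Sigma\setminus\{\lambda_0\}$ is a finite union of analytic arcs issuing from $\lambda_0$, each contained in $i\R$ or disjoint from it. Counted with multiplicity, exactly $b(\lambda_0)$ arcs enter the right half-plane. That is,
\begin{equation}\label{eqn:local}
\sum_{|\lambda-\lambda_0|=r,\ \Re\lambda>0}N(\lambda)=b(\lambda_0)\qquad\text{for all small $r>0$}.
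\end{equation}
In particular, $\lambda_0$ is a bifurcation point if and only if $b(\lambda_0)>0$, and the bifurcation points have no finite accumulation point.
\end{theorem}

\begin{proof}
Let $\mu_0$ be a unimodular multiplier at $\lambda_0$, and put $F(\xi,z)=p(\mu_0e^{i\xi},\lambda_0+z)$. Then $F(\cdot,0)\not\equiv0$ because $p$ has degree $n$ in $\mu$, and $F(0,\cdot)\not\equiv0$ by (H2). Write the germ of $F$ at the origin as a unit times $\prod_lF_l^{e_l}$, with distinct irreducible $F_l$. By Puiseux's theorem \cite[Chapter~2]{Wall}, the curve $F_l=0$ has an injective parametrization
\begin{equation}\label{eqn:Puiseux}
\xi=t^{m_l},\qquad z=\varphi_l(t),
\end{equation}
where $m_l=\ord_0F_l(0,\cdot)$ and $\varphi_l$ is holomorphic and nonconstant, with $\varphi_l(0)=0$. Hence
\[
\sum_le_lm_l=\ord_{\lambda_0}p(\mu_0,\cdot).
\]

In a punctured neighborhood of the origin these curves are disjoint, $dF_l\neq0$, and $\varphi_l'\neq0$. Differentiating $F_l(t^{m_l},\varphi_l(t))=0$ then shows that $\partial_\xi F_l\neq0$ on the $l$-th curve. So each small $t\neq0$ gives a multiplier $\mu_0e^{i\xi}$ at $\lambda_0+z$ of multiplicity exactly $e_l$.

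This multiplier is unimodular if and only if $t^{m_l}$ is real, that is, $t$ lies on one of $2m_l$ rays. Along each ray, $|\varphi_l|$ increases strictly for small $|t|$. Each ray therefore contains exactly one small $t$ with $|z|=r$.

By continuity of the roots, every unimodular multiplier at a point near $\lambda_0$ is close to one of the $\mu_0$. Summing over rays, curves and $\mu_0$, we obtain
\begin{equation}\label{eqn:circle}
\sum_{|\lambda-\lambda_0|=r}N(\lambda)=2m(\lambda_0)\qquad\text{for all small $r>0$}.
\end{equation}

Along each ray, the real and imaginary parts of $\varphi_l$ are real analytic in $|t|$. Each of them either vanishes identically or has a fixed sign for small $|t|>0$. This gives the description of the arcs, and it shows that $N(\lambda_0\pm ir)$ is constant for small $r>0$. The two points of the circle on the axis contribute $N_++N_-$ to \eqref{eqn:circle}. The two open semicircles contribute equally, since $N(-\overline\lambda)=N(\lambda)$ by (H1). This proves \eqref{eqn:local}, and the last assertions follow.
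\end{proof}

When the unimodular multipliers are simple, first derivatives suffice. This also identifies the zeros of $\Phi$ that are spurious.

\begin{corollary}[Simple multipliers]\label{cor:simple}
Let $\lambda_0\in i\R$.
\begin{itemize}
\item[\rm(a)] If $\lambda_0$ is a bifurcation point, transversal or not, then $p$ and $p_\lambda$ have a common unimodular root at $\lambda_0$. Equivalently $S(p_\lambda)<S(1)$. In particular, $\Phi(\lambda_0)=0$.
\item[\rm(b)] If the unimodular multipliers at $\lambda_0$ are simple, then $S(p_\lambda)<S(1)$ is also sufficient, and $b(\lambda_0)=\sum_{|\mu_j(\lambda_0)|=1}\ord_{\lambda_0}\mu_j'$.
\item[\rm(c)] If $\Delta(\lambda_0)\neq0$ and $\Phi\not\equiv0$, then $\ord_{\lambda_0}\Phi-b(\lambda_0)$ is even and nonnegative. Thus $\lambda_0$ is a bifurcation point whenever $\Phi$ vanishes there to odd order.
\end{itemize}
\end{corollary}

\begin{proof}
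Suppose that $p_\lambda(\mu_0,\lambda_0)\neq0$ at every unimodular multiplier $\mu_0$. For unimodular $\mu$ near $\mu_0$, the function $p(\mu,\cdot)$ has a single zero near $\lambda_0$. By (H1) this zero is fixed by $\lambda\mapsto-\overline\lambda$, so it is imaginary. This proves (a).

A simple unimodular multiplier $\mu_j$ is holomorphic near $\lambda_0$, and by (H1) it remains unimodular along the axis. It contributes $1$ to each of $N_\pm$, and $1+\ord_{\lambda_0}\mu_j'$ to $m$. This proves (b).

The other multipliers come in pairs $\mu_j(\lambda)$ and $1/\overline{\mu_j(-\overline\lambda)}$, whose derivatives vanish to the same order at $\lambda_0$. So (c) follows from (b) and \eqref{eqn:PhiDelta}.
\end{proof}

For third-order equations, the two functions $\Delta$ and $\Phi$ of \cite{BHM} determine the answer at degenerate points as well.

\begin{corollary}[Third-order equations]\label{cor:3}
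Let $n=3$, $\tr\bA=0$ and $\lambda_0\in i\R$. Then $\Delta$ is real on $i\R$, and the following hold.
\begin{itemize}
\item[\rm(a)] If $\Delta(\lambda_0)\neq0$, then $\lambda_0$ is a bifurcation point if and only if $\Phi(\lambda_0)=0$.
\item[\rm(b)] If $\Delta(\lambda_0)\leq0$ and $\Delta\not\equiv0$, then
\[
b(\lambda_0)=1+\ord_{\lambda_0}\Phi-\ord_{\lambda_0}\Delta+\tfrac12(\delta_++\delta_-),\qquad\text{where }\ \delta_\pm=\lim_{s\downarrow0}\sgn\Delta(\lambda_0\pm is).
\]
\end{itemize}
\end{corollary}

\begin{proof}
Here $\det\bM=1$, so $\det\bH(1)=-\Delta$ by \eqref{eqn:detH}. On the axis, (H1) shows that $N\in\{1,3\}$ and that a multiple multiplier is unimodular. Lemma~\ref{lem:H} then gives $N=3$ where $\Delta\leq0$ and $N=1$ where $\Delta>0$, as in \cite[Theorem~2]{BHM}.

For (a), by \eqref{eqn:PhiDelta} and Corollary~\ref{cor:simple} it suffices to show that if some $\mu_j'(\lambda_0)$ vanishes, then so does the derivative of a unimodular multiplier. If $\mu_j(\lambda_0)$ is not unimodular, then the derivative of its partner vanishes too. Since the product of the multipliers is $1$, so does the derivative of the third multiplier, which is unimodular.

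For (b), all multipliers at $\lambda_0$ are unimodular, and every $e_l$ is $1$ since $\Delta\not\equiv0$. Let $k_l=\ord_0\varphi_l$ in \eqref{eqn:Puiseux}. The $l$-th curve carries $k_l$ multipliers, and the derivative of each has size comparable to $|z|^{(m_l-k_l)/k_l}$. Summed over all $\mu_0$ and $l$, the $m_l$ add up to $m(\lambda_0)$ and the $k_l$ add up to $3$. Thus \eqref{eqn:PhiDelta} gives $\ord_{\lambda_0}\Phi-\ord_{\lambda_0}\Delta=m(\lambda_0)-3$. Substitute this and $N_\pm=2-\delta_\pm$ in \eqref{def:b}.
\end{proof}

One might hope for an exact criterion that uses, as $\Phi$ does, a fixed number of derivatives at a single point. There is none.

\begin{proposition}[No index of finite order]\label{prop:jet}
For each $n\geq3$ and each odd $k\geq3$, there are two trace-free systems with generalized Hamiltonian symmetry whose Floquet discriminants differ by $O(\lambda^{2k})$ at $0$, and for which $b(0)=0$ and $b(0)=2$, respectively.
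\end{proposition}

\begin{proof}
For $\epsilon=\pm1$, take
\[
\bA(\lambda)=\begin{pmatrix}\lambda&\lambda^k\\ \epsilon\lambda^k&\lambda\end{pmatrix}\oplus\Big(-\frac{2\lambda}{n-2}\mathbf I_{n-2}\Big),\qquad\mathbf B=\diag(\epsilon,1,\dots,1).
\]
Then $\bA$ is odd in $\lambda$ and $\mathbf B\bA$ is symmetric, so \eqref{eqn:B} holds. The first block has multipliers $\exp T(\lambda\pm\sqrt\epsilon\,\lambda^k)$, so $p$ depends on $\epsilon$ only through $\cosh(T\sqrt\epsilon\,\lambda^k)=1+O(\lambda^{2k})$. In both cases $m(0)=n$. On the other hand, $N_\pm(0)=n$ for $\epsilon=1$, and $N_\pm(0)=n-2$ for $\epsilon=-1$.
\end{proof}

\begin{remark*}
For a given equation with $\Delta\not\equiv0$, the derivatives at $\lambda_0$ up to order $\max(n,\ord_{\lambda_0}\Delta)$ do decide whether $b(\lambda_0)=0$. Indeed, \eqref{eqn:detH} shows that the inverse of $\bH(1)$ at $\lambda_0+is$ is $O(|s|^{-\ord_{\lambda_0}\Delta})$, so Taylor terms of higher order cannot change its signature, which is $N_\pm$. It remains to test whether $m$ equals $\frac12(N_++N_-)$, a number which is at most $n$.
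\end{remark*}

We turn to the global problem. Define the Lyapunov exponent
\begin{equation}\label{def:gamma}
\gamma(\lambda)=\frac12\sum_j\big|\log|\mu_j(\lambda)|\big|
=\frac1{2\pi}\int_0^{2\pi}\log|p(e^{i\theta},\lambda)|\,d\theta-\frac12\log|\det\bM(\lambda)|.
\end{equation}
The second equality is Jensen's formula. On the axis $|\det\bM|=1$, and $\gamma$ is an explicit function of the Floquet discriminant.

Call $\lambda_0\in i\R$ {\em regular} if $b(\lambda_0)=0$ and the number of distinct multipliers is constant in a complex neighborhood of $\lambda_0$. The multipliers are then holomorphic near $\lambda_0$. All points of the axis outside a discrete set are regular, and so is any point at which $\Delta\Phi\neq0$. At a regular point we define
\begin{equation}\label{def:Psi}
\Psi(\lambda_0)=\sigma+\frac1\pi\int_0^\infty\frac{\gamma(\lambda_0+is)+\gamma(\lambda_0-is)-2\gamma(\lambda_0)}{s^2}\,ds-\frac12\sum_{|\mu_j(\lambda_0)|=1}|\mu_j'(\lambda_0)|,
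\end{equation}
where
\[
\sigma=\liminf_{R\to\infty}\frac2{\pi R}\int_{-\pi/2}^{\pi/2}\gamma(\lambda_0+Re^{i\phi})\cos\phi\,d\phi\in[0,\infty].
\]
If $\gamma(\lambda)=\sigma_0|\Re\lambda|+o(|\lambda|)$ at infinity, then $\sigma=\sigma_0$. We shall see that $\sigma=T/(2|c|)$ for the BBM equation and $\sigma=0$ for our other examples. Apart from this constant, $\Psi$ involves only the Floquet discriminant on the axis.

For $\theta\in\R$, let $Z(\theta)$ list the zeros of $p(e^{i\theta},\cdot)$ in $\Re\lambda>0$, repeated by multiplicity. These are the unstable eigenvalues with Floquet exponent $\theta$.

\begin{theorem}[Spectral stability for equations of every order]\label{thm:global}
Assume {\rm(H1)} and {\rm(H2)}. At every regular point $\lambda_0$,
\begin{equation}\label{eqn:global}
\Psi(\lambda_0)=\frac1\pi\int_0^{2\pi}\sum_{\zeta\in Z(\theta)}\frac{\Re\zeta}{|\zeta-\lambda_0|^2}\,d\theta\in[0,\infty].
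\end{equation}
Consequently:
\begin{itemize}
\item[\rm(a)] $\Sigma\subset i\R$ if and only if $\Psi$ vanishes at one regular point. Otherwise $\Psi>0$ at every regular point.
\item[\rm(b)] $\displaystyle\int_\R\Psi(is)\,ds=\int_0^{2\pi}\#Z(\theta)\,d\theta$.
\item[\rm(c)] If $\Sigma\setminus i\R$ is bounded, then $\displaystyle s^2\Psi(is)\to\frac1\pi\int_0^{2\pi}\sum_{\zeta\in Z(\theta)}\Re\zeta\,d\theta$ as $|s|\to\infty$ through regular points.
\end{itemize}
\end{theorem}

\begin{proof}
The function $\gamma$ is continuous, nonnegative, and even in $\Re\lambda$. Since $\det\bM$ has no zeros, \eqref{def:gamma} and Fubini's theorem show that $\gamma$ is subharmonic. Its Laplacian is $2\pi\nu$, where $\nu$ is the average over $\theta\in[0,2\pi]$ of the counting measure of the zeros of $p(e^{i\theta},\cdot)$. This measure is finite on compact sets.

We first compute the normal derivative of $\gamma$ at $\lambda_0$. The functions $u_j=\log|\mu_j|$ are harmonic near $\lambda_0$. Since $b(\lambda_0)=0$, each has a fixed sign on a small open right half-disk. On the closed half-disk, $\gamma$ therefore agrees with a function harmonic in a full neighborhood of $\lambda_0$.

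If $|\mu_j(\lambda_0)|=1$, then $u_j$ vanishes along the axis, by (H1) and because distinct multipliers stay apart. The right normal derivative of $|u_j|$ at $\lambda_0$ is then $|\nabla u_j|=|\mu_j'|$. The sum of the remaining $|u_j|$ is smooth and even in $\Re\lambda$, so its normal derivative is zero. Writing $u(z)=\gamma(\lambda_0+z)-\gamma(\lambda_0)$, we conclude that
\begin{equation}\label{eqn:normal}
\lim_{x\downarrow0}\frac{u(x)}x=\frac12\sum_{|\mu_j(\lambda_0)|=1}|\mu_j'(\lambda_0)|
\quad\text{and}\quad u(is)+u(-is)=O(s^2)\ \text{ as $s\to0$}.
\end{equation}

Let $D_R=\{z:|z|<R,\ \Re z>0\}$, and let $\nu_0$ be the translate of $\nu$ by $-\lambda_0$. The Poisson--Jensen formula \cite[Section~4.5]{Ransford} expresses a function subharmonic near $\overline{D_R}$ as the Poisson integral of its boundary values minus the Green potential of its Riesz measure. For $0<x<R$ it reads
\begin{align*}
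u(x)={}&\frac x\pi\int_{-R}^Ru(is)\Big(\frac1{x^2+s^2}-\frac{R^2}{R^4+x^2s^2}\Big)ds\\
&+\frac1{2\pi}\int_{-\pi/2}^{\pi/2}u(Re^{i\phi})\Big(\frac{R^2-x^2}{|Re^{i\phi}-x|^2}-\frac{R^2-x^2}{|Re^{i\phi}+x|^2}\Big)d\phi\\
&-\int_{D_R}\log\Big|\frac{(x+\overline z)(R^2-x\overline z)}{(x-z)(R^2+xz)}\Big|\,d\nu_0(z).
\end{align*}
Divide by $x$ and let $x\downarrow0$. Dominated convergence applies, by \eqref{eqn:normal} and because $\nu_0$ has no mass in $D_R$ near $0$. The result is
\begin{multline*}
\frac12\sum_{|\mu_j(\lambda_0)|=1}|\mu_j'(\lambda_0)|+2\int_{D_R}\Big(\frac1{|z|^2}-\frac1{R^2}\Big)\Re z\,d\nu_0(z)\\
=\frac1\pi\int_0^R\big(u(is)+u(-is)\big)\Big(\frac1{s^2}-\frac1{R^2}\Big)ds+\frac2{\pi R}\int_{-\pi/2}^{\pi/2}u(Re^{i\phi})\cos\phi\,d\phi.
\end{multline*}

Now let $R\to\infty$. By monotone convergence, the term with $\nu_0$ tends to the right side of \eqref{eqn:global}. The first integral on the right tends to the integral in \eqref{def:Psi}, which lies in $(-\infty,\infty]$. To see this, use dominated convergence on $s\leq1$, and on $s\geq1$ apply monotone convergence to $\gamma\geq0$ and to the constant $\gamma(\lambda_0)$ separately. The last term has lower limit $\sigma$. Taking lower limits of both sides gives \eqref{eqn:global}.

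If $Z(\theta)$ is nonempty for one $\theta$, then it is nonempty for all nearby $\theta$, by Rouch\'e's theorem. With (H1), this proves (a). Part (b) follows from Tonelli's theorem and $\int_\R\Re\zeta\,|\zeta-is|^{-2}ds=\pi$. Part (c) follows by dominated convergence.
\end{proof}

\begin{remark*}
As an illustration, take $\lambda^2v=v_{xx}+v$, whose multipliers are $\exp(\pm T\sqrt{\lambda^2-1})$. Here $\gamma=0$ on the axis and $\sigma=T$, so $\Psi(is)=T(1-|s|/\sqrt{1+s^2})$. Its integral is $2T$. This agrees with (b), since the unstable wave numbers $k=\theta/T$ fill $(-1,1)$.
\end{remark*}

Lastly, we count the bifurcation points. Some hypothesis is necessary, since a superluminal Klein--Gordon wave has bifurcation points near every sufficiently high open gap of its Hill operator \cite{MM}.

A {\em Bloch function} is a smooth $v$ with $v(x+T)=e^{i\theta}v(x)$ for some real $\theta$. We expand it as $\sum\widehat v(k)e^{ikx}$, where $k\in(\theta+2\pi\Z)/T$, and write $\langle u,v\rangle=\frac1T\int_0^Tu\cdot\overline v\,dx$, with norm $\|\cdot\|$. Given orders $r_i\geq0$ for the components $v_i$, put
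\[
\|v\|_X^2=\sum_{i,k}(1+k^2)^{r_i}|\widehat v_i(k)|^2\quad\text{and}\quad\|v\|_Y^2=\sum_{i,k}(1+k^2)^{r_i-1}|\widehat v_i(k)|^2.
\]
We use the following hypotheses, with a constant $K\geq1$.
\begin{itemize}
\item[(H3)] Each $\lambda\in\Sigma\setminus i\R$ is an eigenvalue of \eqref{eqn:JL} with a Bloch eigenfunction. The operator $\cJ$ is a Fourier multiplier with a continuous, polynomially bounded, skew-Hermitian symbol. The operator $\cL$ is a symmetric differential operator with smooth $T$-periodic coefficients. For one fixed sign, and all Bloch functions $u,v$ with a common $\theta$,
\[
|\langle\cL u,v\rangle|\leq K\|u\|_X\|v\|_X\quad\text{and}\quad\pm\langle\cL v,v\rangle\geq K^{-1}\|v\|_X^2-K\|v\|_Y^2.
\]
\item[(H4)] There are an integer $d\geq2$ and a constant matrix $\Omega$, with $n$ distinct nonzero eigenvalues, such that for $\lambda=\rho^d$ and $|\rho|\geq1$ an $x$-independent change of basis turns $\bA$ into $\rho\Omega+\mathbf E(x,\rho)$. Here $\mathbf E$ is continuous, holomorphic in $\rho$, and of norm at most $K$.
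\end{itemize}
By Gr\"onwall's inequality, (H4) implies $\gamma(\lambda)=O(|\lambda|^{1/d})$, and hence $\sigma=0$.

\begin{theorem}[The number of bifurcation points]\label{thm:count}
Assume {\rm(H1)} and {\rm(H3)}.
\begin{itemize}
\item[\rm(a)] The set $\Sigma\setminus i\R$ lies in a disk $|\lambda|\leq R_0$, where $R_0$ depends only on $K$, $\cJ$ and the $r_i$. Hence {\rm(H2)} holds, and there are finitely many bifurcation points.
\item[\rm(b)] If {\rm(H4)} also holds, then there are at most $C(1+T)$ bifurcation points, where $C$ depends only on $K$, $R_0$, $d$ and $\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $v$ be a Bloch eigenfunction with $\Re\lambda\neq0$. The number $\langle v,\cL v\rangle$ is real, while $\lambda\langle v,\cL v\rangle=\langle\cJ\cL v,\cL v\rangle$ is imaginary. So $\langle\cL v,v\rangle=0$. If $P$ projects onto the wave numbers $|k|\leq2K$, then (H3) gives
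\[
\|v\|_X\leq K\|v\|_Y\leq K\|Pv\|_X+\tfrac12\|v\|_X.
\]
Thus $\|v\|_X\leq2K\|Pv\|_X$, and $Pv\neq0$. On the range of $P$, the operator $\cJ$ is bounded and the norms are equivalent, uniformly in $T$ and $\theta$. Hence
\[
|\lambda|\,\|Pv\|^2=|\langle\cL v,\cJ Pv\rangle|\leq K\|v\|_X\|\cJ Pv\|_X\leq R_0\|Pv\|^2.
\]
Together with Theorem~\ref{thm:local}, this proves (a).

For (b), we may assume that $T\geq1$, since otherwise we can replace $T$ by a multiple in $[1,2]$ without changing $\Sigma$. We may also assume that $\Omega=\diag(\omega_1,\dots,\omega_n)$, and use the maximum norm on $\C^n$, at the cost of a constant factor in $K$. By (a) and Corollary~\ref{cor:simple}, it suffices to count the zeros of $\Phi$ in $|\lambda|\leq R_0$. We need a lower bound for $|\Phi|$ at one point, which need not be on the axis.

Choose $\alpha$ so that the numbers $\Re(e^{i\alpha}\omega_j)$ are distinct. There is $\delta\in(0,\frac12)$ such that, for every $r>0$ and $j\neq k$,
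\[
|\Re(\rho(\omega_j-\omega_k))|\geq\delta r\quad\text{on the disk}\quad D=\{\rho:|\rho-re^{i\alpha}|\leq\delta r\}.
\]
Take $r\geq6K/\delta$, fix $j$, and let $\rho\in D$. We seek a solution $\exp(\int_0^xh)\,\mathbf y(x)$ with $\mathbf y$ periodic, $y_j\equiv1$ and $|y_k|\leq1$. The equations are $h=\rho\omega_j+(\mathbf E\mathbf y)_j$ and
\[
y_k'-\rho(\omega_k-\omega_j)y_k=(\mathbf E\mathbf y)_k-(\mathbf E\mathbf y)_j\,y_k,\qquad k\neq j.
\]
On continuous periodic functions, the operator on the left has an inverse of norm at most $1/(\delta r)$. On the unit ball, the right side is bounded by $2K$ and has Lipschitz constant at most $3K$. The contraction principle gives a solution, holomorphic in $\rho$. If $\kappa_j(\rho)$ denotes the mean of $h$, then $\mu_j=e^{T\kappa_j}$ is a multiplier and $|\kappa_j-\rho\omega_j|\leq K$ on $D$.

Now fix $r$ so large that also $K/(\delta r)\leq\frac12\min_j|\omega_j|$. At the center $\rho_1=re^{i\alpha}$, the preceding bounds and Cauchy's estimate give
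\[
|\Re(\kappa_j-\kappa_k)|\geq\delta r-2K\geq1\quad(j\neq k),\qquad|d\kappa_j/d\rho|\geq\tfrac12|\omega_j|,\qquad|\kappa_j|\leq C.
\]
So the $\mu_j$ are the $n$ distinct multipliers at $\lambda_1=\rho_1^d$. Each of $|\mu_j-\mu_k|$ and $|d\mu_j/d\lambda|$ is at least $e^{-CT}$ there. By \eqref{eqn:PhiDelta}, after enlarging $C$,
\[
|\Phi(\lambda_1)|\geq e^{-CT}.
\]

On the other hand, Gr\"onwall's inequality gives $|\mu_j|\leq\exp(CT|\lambda|^{1/d})$ for $|\lambda|\geq1$. By the maximum principle and Cauchy's estimate, the coefficients of $p$ and $p_\lambda$ are at most $e^{CT}$ on the disk $|\lambda-\lambda_1|\leq eR_1$, where $R_1=R_0+|\lambda_1|$. The same is true of $\Phi$, which is a fixed polynomial in these coefficients. By Jensen's formula, the number of zeros of $\Phi$ in $|\lambda-\lambda_1|\leq R_1$ is at most
\[
\log\max_{|\lambda-\lambda_1|=eR_1}|\Phi(\lambda)|-\log|\Phi(\lambda_1)|\leq CT.
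\]
This disk contains $|\lambda|\leq R_0$, and (b) follows.
\end{proof}

\begin{remark*}
For the scalar equations $\lambda v=(\partial_x^n+a_1\partial_x^{n-1}+\dots+a_n)v$ with odd $n\geq3$, considered in \cite[Theorem~6]{BHM}, the linear bound needs only (H1). In the variables $\rho^{-j}\partial_x^jv$, (H4) holds with $d=n$ and $\Omega$ a cyclic permutation matrix. The angles $\alpha=\pm\pi/(2n)$ are admissible in the proof. The lower bound then shows that $\Phi\neq0$ on the axis outside a disk determined by $n$ and the $\|a_j\|_\infty$, and this replaces (a).
\end{remark*}

\section{Third order equations}

From here on, all coefficients are real, smooth and $T$-periodic. We verify (H1) by one argument. The multipliers of the formal adjoint of a periodic ODE are $1/\overline{\mu_j}$. The adjoint of \eqref{eqn:JL} is $-\overline\lambda w=\cL\cJ w$. If $\cJ$ is a differential operator with constant coefficients and $\lambda\neq0$, then $w\mapsto\cJ w$ maps its solutions injectively to solutions of \eqref{eqn:JL} at $-\overline\lambda$, and commutes with translation. In our examples both solution spaces have dimension $n$. So (H1) holds for $\lambda\neq0$, and at $0$ by continuity.

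\subsection{The generalized KdV equation}

The spectral problem is
\begin{equation}\label{eqn:KdV}
\lambda v=v_{xxx}+(Q(x)v)_x,
\end{equation}
with $\cJ=\partial_x$ and $\cL=\partial_x^2+Q$. Hypothesis (H3) holds with $X=H^1$, and (H4) holds with $d=3$ as in the last remark. The constant $K$ depends only on $\|Q\|_{C^1}$. Thus all of our results apply, with $\sigma=0$. On the axis, $\gamma$ is the logarithm of the spectral radius of $\bM$, and
\[
p(\mu,\lambda)=-\mu^3+f(\lambda)\mu^2-f(-\lambda)\mu+1,\qquad f=\tr\bM.
\]

When \eqref{eqn:KdV} comes from a periodic traveling wave, $\bM(0)$ has the triple eigenvalue $1$, with at least two independent eigenvectors \cite{BJ}. Both $\Delta$ and $\Phi$ vanish at $0$, and \cite[Theorem~4]{BHM} gives no information there. However, $p(1,\lambda)=f(\lambda)-f(-\lambda)$ is odd and vanishes at least to second order. So $m(0)\geq3$, with equality exactly when $f'''(0)\neq0$. Since $N_\pm\leq3$, Theorem~\ref{thm:local} yields the following criterion.
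\begin{quote}
{\em The spectrum near the origin is purely imaginary if and only if $f'''(0)\neq0$ and $\Delta(is)\leq0$ for all small real $s$.}
\end{quote}
Bronski and Johnson \cite{BJ} treat the generic case by a leading-order expansion. The criterion also covers the marginal waves, for which that expansion is inconclusive.

We next show that the rate in Theorem~\ref{thm:count} is attained. The mechanism is the familiar collision of eigenvalues of opposite Krein signature; see \cite{DT}.

\begin{proposition}[Optimality of the linear bound]\label{prop:sharp}
For each positive integer $T$, there is a $T$-periodic trigonometric polynomial $Q$, with $\|Q-1\|_{C^1}\leq1$, for which \eqref{eqn:KdV} has at least $\frac{2-\sqrt3}{2\pi}T-1$ bifurcation points.
\end{proposition}

\begin{proof}
Let $\mathcal A=\frac{2\pi}T\Z\cap(\sqrt3,2)$ and $Q=1+\epsilon\sum_{a\in\mathcal A}2\cos(ax)$. At $\epsilon=0$ the operator is skew-adjoint, and $e^{ikx}$ has eigenvalue $i\omega(k)$, where $\omega(k)=k-k^3$. For $a\in\mathcal A$, put
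\[
h=\sqrt{(4-a^2)/3}\in(0,1/\sqrt3),\qquad k=\tfrac12(a-h),\qquad l=-\tfrac12(a+h).
\]
Then $k+l+h=0$ and $kl=h^2-1<0$, so $k,l,h$ are the three roots of $\omega(\cdot)=\omega(h)$. The points $\lambda_a=i\omega(h)$ are distinct for distinct $a$, because $\omega$ increases on $(0,1/\sqrt3)$.

Since $k-l=a$, the wave numbers $k$ and $l$ share the Floquet exponent $\theta_a=kT$. The wave number $h$ does not. Otherwise $(k-l)^2+(l-h)^2+(h-k)^2=6$ would be an integer multiple of $4\pi^2/T^2$, contradicting the irrationality of $\pi^2$. Thus $\lambda_a$ is a semisimple double eigenvalue at $\theta_a$.

The derivative of the operator in $\epsilon$, compressed to the span of $e^{ikx}$ and $e^{ilx}$, is $\left(\begin{smallmatrix}0&ik\\ il&0\end{smallmatrix}\right)$. By first-order perturbation theory \cite[Chapters~II and VII]{Kato}, the eigenvalue splits as $\lambda_a\pm\epsilon\sqrt{-kl}+o(\epsilon)$. These values are off the axis for small $\epsilon>0$.

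Choose small disjoint disks about the $\lambda_a$. For $\theta$ near $\theta_a$ and $\epsilon$ small, the disk about $\lambda_a$ contains exactly two eigenvalues, which vary continuously. Fix $\theta_a'\neq\theta_a$ close to $\theta_a$. Since $\omega'(k)\neq\omega'(l)$, the two eigenvalues at $\theta_a'$ are distinct when $\epsilon=0$. For small $\epsilon$ they are therefore imaginary, by (H1). As $\theta$ moves from $\theta_a$ to $\theta_a'$, they reach the axis for a first time, and this gives a bifurcation point in the disk. Taking $\epsilon$ small enough for all $a$, we obtain at least $\#\mathcal A\geq\frac{2-\sqrt3}{2\pi}T-1$ bifurcation points.
\end{proof}

We do not claim that this potential arises from a traveling wave, or that the constant is optimal.

\subsection{The generalized BBM equation}

For a wave speed $c\neq0$, the spectral problem is
\[
\lambda(v-v_{xx})+(cv_{xx}+Q(x)v)_x=0.
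\]
The argument for (H1) applies with the map $w\mapsto w_x$. Hypothesis (H3) holds with $\cJ=-(1-\partial_x^2)^{-1}\partial_x$, $\cL=c\partial_x^2+Q$ and $X=H^1$. In the variables $v$, $y=cv_x-\lambda v$ and $y_x+(Q+c)v$, the system has
\[
\bA=\begin{pmatrix}\lambda/c&1/c&0\\-(Q+c)&0&1\\0&1&0\end{pmatrix}.
\]
When $\Re\lambda/c\geq0$, the Hermitian part of $\bA$ is bounded below uniformly in $\lambda$. So $\bM^{-1}$ is bounded, and each $\log|\mu_j|$ is bounded below. Since $\log|\det\bM|=T\Re\lambda/c$ and $\gamma$ is even in $\Re\lambda$, we obtain
\[
\gamma(\lambda)=\frac T{2|c|}|\Re\lambda|+O(1),\quad\text{whence}\quad\sigma=\frac T{2|c|}.
\]
Theorems~\ref{thm:local}, \ref{thm:global} and \ref{thm:count}(a) apply, and the bifurcation points are finite in number. Hypothesis (H4) fails, and we have not proved a bound linear in $T$ for this equation.

\section{Fourth order equations}

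\subsection{The nonlinear Schr\"odinger equation}

For waves with trivial or nontrivial phase, the spectral problem is \eqref{eqn:JL} with
\[
\cJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\cL=\begin{pmatrix}\partial_x^2+Q_-&-\mathcal K\\ \mathcal K&\partial_x^2+Q_+\end{pmatrix},\qquad\mathcal K=W\partial_x+\tfrac12W'.
\]
Hypothesis (H3) holds with $X=H^1\times H^1$. Up to terms with at most one derivative, the equations read $\partial_x^2v_1=-\lambda v_2$ and $\partial_x^2v_2=\lambda v_1$. In the variables $(v_1,v_2,\partial_xv_1/\rho,\partial_xv_2/\rho)$, (H4) therefore holds with $d=2$, and the eigenvalues of $\Omega$ are the fourth roots of $-1$.

Thus there are at most $C(1+T)$ bifurcation points, with $C$ depending only on $\|Q_\pm\|_\infty$ and $\|W\|_{C^1}$. The WKB approximation of $\Phi$ in \cite[Section~3.5]{BHM} has infinitely many zeros on the axis, which suggested that there might be an infinite sequence of isolas. Theorem~\ref{thm:count} shows that no such sequence bifurcates from the axis. Corollary~\ref{cor:simple} and Theorem~\ref{thm:local} tell which zeros of $\Phi$ are bifurcation points, for either kind of phase.

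\subsection{The Boussinesq equation}

The spectral problem is
\[
(\lambda-c\partial_x)^2v+(v_{xx}-Q(x)v)_{xx}=0.
\]
The argument for (H1) applies with the map $w\mapsto w_{xx}$, which is injective on solutions of the adjoint equation when $\lambda\neq0$. Given a solution $v$ with $\lambda\neq0$, put $\widetilde v=\lambda^{-1}\big(c(\lambda v-cv_x)+(Qv-v_{xx})_x\big)$. Then $(v,\widetilde v)$ solves \eqref{eqn:JL} with
\[
\cJ=\begin{pmatrix}0&\partial_x\\ \partial_x&0\end{pmatrix}\quad\text{and}\quad\cL=\begin{pmatrix}Q-\partial_x^2&c\\c&1\end{pmatrix}.
\]
The quadratic form of $\cL$ is at least $\|v_x\|^2+\frac12\|\widetilde v\|^2-C\|v\|^2$, so (H3) holds with $X=H^1\times L^2$. In the variables $\rho^{-j}\partial_x^jv$, $0\leq j\leq3$, (H4) holds with $d=2$, and the eigenvalues of $\Omega$ are again the fourth roots of $-1$. Hence $\sigma=0$, and there are at most $C(1+T)$ bifurcation points, with $C$ depending only on $c$ and $\|Q\|_{C^2}$.

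\section{The Kawahara equation}

The spectral problem is
\[
\lambda v=(v_{xxxx}-\beta v_{xx}+Q(x)v)_x,\qquad\beta\in\R.
\]
Here $\cJ=\partial_x$ and $\cL=\partial_x^4-\beta\partial_x^2+Q$. Hypothesis (H3) holds with $X=H^2$, and (H4) holds with $d=5$. Lemma~\ref{lem:H} gives the multiplicity at every point of the axis through $5\times5$ signatures, and Theorem~\ref{thm:local} identifies every bifurcation point, including the origin. There are at most $C(1+T)$ of them, with $C$ depending only on $\beta$ and $\|Q\|_{C^1}$. Finally, the wave is spectrally stable if and only if \eqref{def:Psi}, with $\sigma=0$, vanishes at one regular point.

\end{document}
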